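\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\hdf}{\widehat{df}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\diag}{diag}

\title{The degrees of freedom of the Group Lasso and of other\\ convex regularizers at an arbitrary solution}
\author{Claude}
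\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beyond polyhedral penalties, the known trace formula for the degrees of freedom of a regularized least-squares fit requires a solution at which a restricted Hessian is invertible. For the group Lasso such a solution has to be searched for, and for the nuclear norm it may not exist. We remove this requirement. For every design and every semialgebraic convex penalty, the formula with a pseudo-inverse, evaluated at any solution, is an unbiased estimator of the degrees of freedom. This settles the case of the nuclear norm. Semialgebraicity can be replaced by smoothness of the penalty along a manifold containing the solution, and we find the exact threshold. If the restricted Hessian has a kernel of dimension $k\ge2$, then class $C^{k,1}$ is sufficient and class $C^{k,\alpha}$ is not, for any $\alpha<1$. Class $C^2$ is sufficient for $k\le1$. The formula does not extend to all convex penalties: it is biased for some strictly convex $C^2$ penalty on $\RR^3$.

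\medskip
\noindent\textbf{Keywords} Group Lasso $\cdot$ Nuclear norm $\cdot$ Degrees of freedom $\cdot$ Partial smoothness $\cdot$ Morse--Sard theorem
\end{abstract}

\section{Introduction}

\subsection{Regularized regression}

We observe $y=X\beta_0+\varepsilon\in\RR^n$, where the design $X\in\RR^{n\times p}$ is fixed and has arbitrary rank. The vector $\beta_0$ is estimated by a solution of
\begin{equation}\label{eq:P}\tag{$\mathcal P_\lambda(y)$}
\min_{\beta\in\RR^p}\ \tfrac12\norm{y-X\beta}^2+\lambda J(\beta),
\end{equation}
where $\lambda>0$ and $J:\RR^p\to\RR\cup\{+\infty\}$ is proper, lower semicontinuous and convex. We assume throughout that a solution exists for every $y$, as it does when $J$ is coercive or is a seminorm. The group Lasso \citep{YL} is the case $J(\beta)=\sum_{b\in\mathcal B}\norm{\beta_b}$, for a partition $\mathcal B$ of the indices into blocks. Other common choices are the isotropic total variation and, for matrix-valued $\beta$, the nuclear norm.

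\subsection{Degrees of Freedom}

The problem may have many solutions $\beta$, but they all give the same fit $\hmu(y)=X\beta$, and $\hmu$ is Lipschitz (Lemma~\ref{lem:basic}). Let $\varepsilon\sim\mathcal N(0,\sigma^2\Id_n)$ and $\mu_0=X\beta_0$. The degrees of freedom (DOF) of the fit, in the sense of \citet{Efron}, are
\begin{equation}\label{eq:stein}
df=\sigma^{-2}\sum_{i=1}^n\operatorname{cov}(y_i,\hmu_i(y))=\EE\tr\D\hmu(y),
\end{equation}
where the second equality is the lemma of \citet{Stein81}. To turn \eqref{eq:stein} into a risk estimator, one needs the Jacobian $\D\hmu(y)$ for almost every $y$, in terms of the solution that an algorithm has returned. Formal differentiation of the optimality conditions gives a linear system for this Jacobian. The implicit function theorem is no longer available when that system is singular, and this is the case studied here.

\subsection{Contributions}

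For semialgebraic, and more generally definable, penalties we show that, for $y$ outside a closed null set, \emph{every} solution lies on a $C^1$ branch of solutions (Theorem~\ref{thm:local}). We then obtain the Jacobian of the fit almost everywhere, from any solution, assuming either definability or enough smoothness of $J$ along a manifold (Theorem~\ref{thm:jac}). There is no injectivity assumption and no partial smoothness assumption. This gives unbiased estimators of the DOF and of the risk (Theorem~\ref{thm:dof}), which we write out for the group Lasso and the nuclear norm.

One would like the same conclusion whenever the formula makes sense, that is, under $C^2$ smoothness alone. We disprove this, and we show that the smoothness $C^{k,1}$ required in Theorem~\ref{thm:jac} is optimal for each $k\geq2$ (Theorem~\ref{thm:sharp}).

\subsection{Relation to prior works}

The DOF of the Lasso were found by \citet{ZHT} for injective designs, and by \citet{Dossal} and \citet{TT} for general ones. The last paper allows any solution and covers the generalized Lasso. After results under orthogonality assumptions \citep{YL,Kato}, \citet{V12} treated the group Lasso with a general design. Their local parameterization and their formula apply to solutions that satisfy their Assumption~(A): the vectors $X_b\beta_b$ of the active blocks are linearly independent.

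The closest work is \citet{V17}, who extend this to smooth losses and to definable penalties that are partly smooth in the sense of \citet{Lewis}. They require a solution with a positive definite restricted Hessian. They obtain unbiasedness for polyhedral penalties and for the group Lasso and its analysis version, and they leave it open for the nuclear norm, where such a solution need not exist. For that penalty, formulas are known for denoising and for orthonormal designs \citep{CST,ZL,MW}. \citet{BZ} list closed forms of the Jacobian for several particular penalties. Recent general results assume strong convexity \citep{Bellec26} or a kernel condition that forces uniqueness \citep{SHN}. \citet{BPT} allow non-unique solutions of definable problems, at the level of first derivatives of the optimal value.

Our formula concerns second derivatives of the optimal value, so it is related to the regularity theory of marginal functions, or shadows. \citet{Ancona} describes shadows through the behavior of the objective at its minimizers and gives an expression for the Hessian of a $C^{1,1}$ shadow. We claim no priority for the almost-everywhere identity when the whole objective is smooth. Our treatment of affine manifolds follows the idea of \citet{Kiselman} that convexity and $C^{2,1}$ regularity together control a degenerate minimizer. Lemma~\ref{lem:morse} is a fibred form of the decomposition of \citet{Morse}, as in \citet{Moreira}, and Lemma~\ref{lem:null} is the endpoint phenomenon found by \citet{Bates}. Our second counterexample is built on a set of the kind introduced by \citet{Whitney}. Stratification is a standard tool for generic sensitivity results; see e.g.\ \citet{BDL}.

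\subsection{Notations}

We write $A^+$ for the Moore--Penrose pseudo-inverse, $\preceq$ for the semidefinite order, and $|S|$ for the Lebesgue outer measure. A map is $C^{k,\alpha}$ if it is $C^k$ and its derivatives of order $k$ are locally $\alpha$-H\"older. Manifolds are embedded.

\emph{Definable} refers to a fixed o-minimal structure on the real field; the reader may read ``semialgebraic''. We use the cell decomposition theorem \citep[Section~4]{DM}. Given a definable set $S\subset\RR^d$, a definable map on $S$ and an integer $r$, there is a finite partition of $\RR^d$ into $C^r$ cells such that $S$ is a union of cells and the map is $C^r$ on each of them. The projections of the cells onto the first $d'$ coordinates form a partition of $\RR^{d'}$ into cells. A cell of $\RR^d$ lies over a cell of $\RR^{d-1}$, and is either the graph of a definable $C^r$ function or the open band between two such functions (or $\pm\infty$). Each cell is a point or a manifold $C^r$-diffeomorphic to an open cube.

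\subsection{Paper organization}

Section~\ref{sec:local} introduces the objects in the formula and states the local result. Section~\ref{sec:dof} gives the Jacobian, the DOF estimator, the examples and the counterexamples. All proofs are in Section~\ref{sec:proofs}.

\section{Local Behavior of the Solutions}\label{sec:local}

\begin{defn}
A \emph{stratum} is a $C^2$ manifold $\Mm\subset\RR^p$ on which $J$ is finite and $C^2$. It is said to be of class $C^{k,\alpha}$, or definable, if both $\Mm$ and $J|_\Mm$ are.
\end{defn}

For the group Lasso, the vectors with a given block support form a stratum. The penalty is \emph{partly smooth} relative to a stratum if, in addition, $\partial J$ is continuous along $\Mm$ and the affine hull of $\partial J(\beta)$ is a translate of the normal space at each $\beta\in\Mm$. Our positive results use neither of these two properties.

Let $\beta\in\Mm$ and $u\in\partial J(\beta)$. Let $T$ be the tangent space to $\Mm$ at $\beta$, and $X_T:T\to\RR^n$ the restriction of $X$. Define a symmetric operator $H$ on $T$ by
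\begin{equation}\label{eq:H}
\dotp{w}{Hw}=\frac{d^2}{dt^2}\Big|_{t=0}\big(J(c(t))-\dotp{u}{c(t)}\big),
\end{equation}
where $c$ is a $C^2$ curve in $\Mm$ with $c(0)=\beta$ and $c'(0)=w$. Since $\beta$ minimizes $J-\dotp u\cdot$, this does not depend on the curve, and $H\succeq0$. The \emph{degeneracy} of $(\beta,u)$ is
\[
\kappa=\dim(\Ker X_T\cap\Ker H)\le\dim\Ker X .
\]
When $\beta$ solves \eqref{eq:P}, we always take $u=X\T(y-X\beta)/\lambda$, and we set
\begin{equation}\label{eq:Delta}
\Delta(\beta,y)=X_T\big(X_T\T X_T+\lambda H\big)^+X_T\T .
\end{equation}
The operator in parentheses is the restricted Hessian, and its kernel has dimension $\kappa$. Assumption~(A) of \citet{V12} and the positivity assumption of \citet{V17} both say that $\kappa=0$. The next theorem places no condition on $\kappa$.

\begin{thm}\label{thm:local}
Let $J$ be definable and let $\Mm$ be a definable stratum. There is a closed definable set $\Hh\subset\RR^n$ of dimension less than $n$ with the following property. For every $y\notin\Hh$ and every solution $\beta\in\Mm$ of \eqref{eq:P}, there are a neighborhood $O$ of $y$ and a $C^1$ map $\tilde\beta:O\to\Mm$ such that
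\begin{enumerate}
\item $\tilde\beta(y)=\beta$, and $\tilde\beta(\bar y)$ solves $(\mathcal P_\lambda(\bar y))$ for all $\bar y\in O$;
\item $(X_T\T X_T+\lambda H)\,\D\tilde\beta(y)=X_T\T$;
\item $\hmu$ is $C^1$ on $O$, and $\D\hmu(y)=\Delta(\beta,y)$.
\end{enumerate}
\end{thm}

\section{Degrees of Freedom and Risk Estimation}\label{sec:dof}

Without definability we cannot rely on a smooth branch of solutions. The formula for the Jacobian still holds under any one of the following conditions.

\begin{defn}\label{def:adm}
A pair $(\beta,u)$ as above, or the corresponding solution $\beta\in\Mm$, is \emph{admissible} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $\kappa\le1$;
\item[(b)] the stratum is of class $C^{k,1}$ for some integer $k\ge\max(\kappa,2)$;
\item[(c)] the stratum is of class $C^{2,1}$ and is open in an affine subspace;
\item[(d)] the stratum is definable.
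\end{enumerate}
\end{defn}

In particular, every solution that lies in a $C^\infty$ stratum or in a definable stratum is admissible.

\begin{thm}\label{thm:jac}
Let $X$ be any design, $\lambda>0$, and $\Mm$ a stratum.
\begin{enumerate}
\item If $\hmu$ is differentiable at $y$, then $0\preceq\Delta(\beta,y)\preceq\D\hmu(y)\preceq\Id$ for every solution $\beta\in\Mm$.
\item For almost every $y$, the equality $\D\hmu(y)=\Delta(\beta,y)$ holds simultaneously for all admissible solutions $\beta\in\Mm$.
\end{enumerate}
\end{thm}

The second statement extends to other losses. They need to be neither definable nor smoother than $C^2$.

\begin{prop}\label{prop:loss}
Let $\Theta\subset\RR^q$ be open, and let $F(\mu,\theta)$ be a $C^2$ function on $\RR^n\times\Theta$ whose Hessian $F_{\mu\mu}$ in $\mu$ is positive definite. Assume that $\beta\mapsto F(X\beta,\theta)+J(\beta)$ has a minimizer for each $\theta$, and let $\hmu(\theta)$ be the fit. For almost every $\theta$, and for every minimizer $\beta\in\Mm$ that is admissible with $u=-X\T\nabla_\mu F(X\beta,\theta)$,
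\begin{equation}\label{eq:loss}
\D\hmu(\theta)=-X_T\big(X_T\T F_{\mu\mu}X_T+H\big)^+X_T\T F_{\mu\theta},
\end{equation}
where the derivatives of $F$ are taken at $(\hmu(\theta),\theta)$.
\end{prop}

For instance, take $F=\norm{y-\mu}^2/(2\lambda)$ and $\theta=\lambda$. Then for \emph{every} $y$ and almost every $\lambda$, the regularization path satisfies $\partial_\lambda\hmu=-\Delta(\beta,y)(y-\hmu)/\lambda$ at all admissible solutions in $\Mm$.

\begin{thm}\label{thm:dof}
Let $y\sim\mathcal N(\mu_0,\sigma^2\Id_n)$, and fix a countable family of strata. For almost every $y$, let $\widehat\beta(y)$ be an admissible solution in one of these strata, selected in any way. Then $\hdf=\tr\Delta(\widehat\beta(y),y)$ satisfies $\EE\,\hdf=df$, and
\[
\mathrm{SURE}=\norm{y-\hmu(y)}^2-n\sigma^2+2\sigma^2\,\hdf
\]
is an unbiased estimator of $\EE\norm{\hmu(y)-\mu_0}^2$. If $J$ is definable, its domain is a finite union of definable strata, and with any such family the conclusion holds for every design and every selection of solutions.
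\end{thm}

The first example covers the group Lasso, overlapping groups and the isotropic total variation.

\begin{cor}\label{cor:group}
Let $J(\beta)=\sum_{b\in\mathcal B}\norm{D_b\beta}$ for finitely many matrices $D_b$. Given any solution $\beta$, let $I=\{b:D_b\beta\ne0\}$ and let $P_b$ be the orthogonal projector onto $(D_b\beta)^\perp$. Then $\tr\Delta(\beta,y)$ is unbiased for $df$, with
\[
T=\bigcap_{b\notin I}\Ker D_b,\qquad \dotp w{Hw}=\sum_{b\in I}\frac{\norm{P_bD_bw}^2}{\norm{D_b\beta}} .
\]
For the group Lasso, with $X_I$ the columns of the active blocks, this estimator is
\[
\hdf=\tr\Big(X_I\big(X_I\T X_I+\lambda\diag(P_b/\norm{\beta_b})_{b\in I}\big)^+X_I\T\Big),
\]
whether or not $\beta$ satisfies Assumption~{\rm(A)}.
\end{cor}

\begin{cor}\label{cor:nuc}
Let $J$ be the nuclear norm on $\RR^{p_1\times p_2}$, let $X:\RR^{p_1\times p_2}\to\RR^n$ be any linear map, and let $\beta$ be any solution. In bases of singular vectors of $\beta$, the solution, the subgradient $u$ and the tangent vectors $w$ to the fixed-rank manifold have the form
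\[
\beta=\begin{pmatrix}\Sigma&0\\0&0\end{pmatrix},\qquad
u=\begin{pmatrix}\Id&0\\0&W\end{pmatrix},\qquad
w=\begin{pmatrix}A&C\T\\B&0\end{pmatrix},
\]
with $\Sigma=\diag(s_1,\dots,s_r)$ and $s_j>0$. Let $B_j,C_j$ be the columns of $B,C$. Then $\tr\Delta(\beta,y)$ is unbiased for $df$, with
\begin{equation}\label{eq:nuc}
\dotp w{Hw}=\sum_{i<j}\frac{(A_{ij}-A_{ji})^2}{s_i+s_j}+\sum_{j=1}^r\frac{\norm{B_j}^2+\norm{C_j}^2-2B_j\T WC_j}{s_j}.
\end{equation}
\end{cor}

Here degeneracy cannot be avoided by choosing the solution well. Take $X\beta=\tr\beta$ on $2\times2$ matrices. For every $y>\lambda$, the solutions are the symmetric positive semidefinite matrices of trace $y-\lambda$. By \eqref{eq:nuc}, those of rank one have $\kappa=1$ and those of rank two have $\kappa=2$. All of them give the correct value $\Delta=1$.

Finally, admissibility cannot be dropped, even when the solution is unique and the penalty is partly smooth.

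\begin{thm}\label{thm:sharp}
Let $n=1$, $\lambda=1$ and $X=(1,0,\dots,0)$.
\begin{enumerate}
\item There is a strictly convex, coercive $J\in C^2(\RR^3)$ such that, with $\Mm=\RR^3$, one has $\hmu'(y)=1/2$ and $\Delta=1/3$ on a set of positive measure. Consequently $\EE\,\hdf<df$ for all $\mu_0$ and all $\sigma>0$.
\item Let $k\ge2$ and $0<\alpha<1$. There is a proper lower semicontinuous convex $J$ on $\RR^{k+2}$, partly smooth relative to a stratum $\Mm$ of class $C^{k,\alpha}$, with the following property. For all but countably many $y$, the solution is unique, lies in $\Mm$ and has $\kappa=k$. Moreover $df=1/2$, whereas $\hdf$ is almost surely equal to a constant smaller than $1/2$.
\end{enumerate}
\end{thm}

The second statement shows that the bound in (a) and the smoothness in (b) are optimal. The first shows that $C^{2,1}$ cannot be replaced by $C^2$ in (c); we do not determine whether an intermediate H\"older class suffices for affine strata. It also shows that \eqref{eq:Delta} cannot be made valid for all convex penalties by using a generalized Hessian that agrees with the usual one on $C^2$ functions.

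\section{Proofs}\label{sec:proofs}

\subsection{Preparatory lemmata}

We work in the setting of Proposition~\ref{prop:loss}. Problem \eqref{eq:P} is the case $F=\norm{y-\mu}^2/(2\lambda)$, $\theta=y$.

\begin{lem}\label{lem:basic}
A vector $\beta$ is a minimizer if and only if $X\T\rho\in\partial J(\beta)$, where $\rho=-\nabla_\mu F(X\beta,\theta)$. The fit $\hmu(\theta)$ is single-valued and locally Lipschitz. For \eqref{eq:P} it is $1$-Lipschitz in $y$.
\end{lem}

\begin{proof}
The first claim is Fermat's rule. Let $\mu,\mu'$ be fits for $\theta,\theta'$. Monotonicity of $\partial J$ gives
\[
\dotp{\nabla_\mu F(\mu,\theta)-\nabla_\mu F(\mu',\theta)}{\mu-\mu'}\le\dotp{\nabla_\mu F(\mu',\theta')-\nabla_\mu F(\mu',\theta)}{\mu-\mu'} .
\]
For the squared loss this yields $\norm{\mu-\mu'}\le\norm{y-y'}$. In general, let $\theta,\theta'$ lie in a closed ball of $\Theta$ and $\mu'$ in a bounded set. The left side is at least $c\min(1,\norm{\mu-\mu'})\norm{\mu-\mu'}$ with $c>0$, and the right side is at most $C\norm{\theta-\theta'}\norm{\mu-\mu'}$. This gives uniqueness, then local boundedness, and then the local Lipschitz bound.
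\end{proof}

\begin{lem}\label{lem:chart}
Let $\varphi$ be a $C^2$ local parameterization of $\Mm$, and put
\[
G(a,\rho)=\nabla(J\circ\varphi)(a)-\D\varphi(a)\T X\T\rho .
\]
Let $\beta=\varphi(a)$ and $u=X\T\rho\in\partial J(\beta)$.
\begin{enumerate}
\item One has $G(a,\rho)=0$. Moreover $\D G(a,\rho)(\dot a,\dot\rho)=0$ if and only if $w=\D\varphi(a)\dot a$ satisfies $Hw=X_T\T\dot\rho$.
\item Let $M=X_T\T SX_T+cH$, with $S$ positive definite and $c>0$. Then $\Img X_T\T\subset\Img M$, and $Mw=v$ implies $X_Tw=X_TM^+v$.
\end{enumerate}
\end{lem}

\begin{proof}
The point $a$ minimizes $J\circ\varphi-\dotp u\varphi$. The gradient of this function is $G(\cdot,\rho)$, and its Hessian at $a$ is $\D\varphi(a)\T H\D\varphi(a)$. Hence $\D G(a,\rho)(\dot a,\dot\rho)=\D\varphi(a)\T(Hw-X_T\T\dot\rho)$, and $\D\varphi(a)\T$ is injective on $T$. The second claim follows from $\Ker M\subset\Ker X_T$ and $w-M^+v\in\Ker M$.
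\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

The set $S$ of pairs $(y,\beta)\in\RR^n\times\Mm$ such that $\beta$ solves \eqref{eq:P} is definable. Take a $C^1$ cell decomposition of $\RR^n\times\RR^p$ in which $S$ is a union of cells. Let $\Hh$ be the union of the non-open cells of the induced partition of $\RR^n$. It is closed and has dimension less than $n$.

Let $(y,\beta)\in S$ with $y\notin\Hh$. The cell containing $(y,\beta)$ is obtained from an open cell of $\RR^n$ in $p$ steps, each of which takes a graph or a band. Define the coordinates of $\tilde\beta(\bar y)$ one after another. At a graph step, use the function that defines the graph. At a band step, keep the coordinate equal to that of $\beta$; by continuity it stays in the band for $\bar y$ near $y$. This gives a $C^1$ map with $\tilde\beta(y)=\beta$ whose graph lies in $S$, which is statement~1. In particular $\hmu=X\tilde\beta$ is $C^1$ near $y$.

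Now differentiate the identity $G\big(\varphi^{-1}(\tilde\beta(\bar y)),(\bar y-X\tilde\beta(\bar y))/\lambda\big)=0$ at $y$ in a direction $h$. By Lemma~\ref{lem:chart}, $w=\D\tilde\beta(y)h$ satisfies $\lambda Hw=X_T\T(h-X_Tw)$, and therefore $X_Tw=\Delta(\beta,y)h$. This proves statements~2 and~3. \qed

\subsection{Proof of Theorem~\ref{thm:jac} and Proposition~\ref{prop:loss}}

The main tool is a Sard theorem along a curve, Lemma~\ref{lem:sard}. It rests on two lemmata, which we prove in the form needed here. Let $U\subset\RR^\nu\times\RR^l$ be open, with coordinates $(s,z)$. A \emph{fibred box} in $U$ is a $C^1$ map of the form $\pi(s,b)=(s,\tilde\pi(s,b))$, with values in $U$, defined near a compact box $Q\subset\RR^\nu\times\RR^{l'}$, where $l'\le l$.

\begin{lem}\label{lem:morse}
Let $A\subset U$ and $r\ge1$. There are countably many fibred boxes $(\pi_i,Q_i)$ and sets $A_i\subset Q_i$, with $A=\bigcup_i\pi_i(A_i)$, that have the following property. For each $i$ and each $f\in C^{r-1,1}(U)$ vanishing on $A$, there is a constant $C$ such that
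\[
|f(\pi_i(s,b'))|\le C\norm{b'-b}^r\qquad\text{for all }(s,b)\in A_i,\ (s,b')\in Q_i .
\]
\end{lem}

\begin{proof}
If $l=0$ or $r=1$, cover $U$ by compact boxes and take inclusions. Otherwise argue by induction on $l+r$. Let $A'$ be the set of points of $A$ at which $\partial_zf=0$ for every $f\in C^{r-1,1}(U)$ vanishing on $A$.

Apply the induction hypothesis to $A'$ and $r-1$. The entries of $\partial_zf$ are $C^{r-2,1}$ and vanish on $A'$. So for $(s,b)\in A_i$, the derivative of $b''\mapsto f(\pi_i(s,b''))$ is $O(\norm{b''-b}^{r-1})$. This function vanishes at $b$, and integration from $b$ to $b'$ gives the estimate.

At a point of $A\setminus A'$, some such function $f_0$ has a nonzero derivative in one of the variables $z_j$. By the implicit function theorem, the zero set of $f_0$ is locally the image of a $C^{r-1,1}$ map $\iota(s,z')=(s,\tilde\iota(s,z'))$, defined on an open subset of $\RR^\nu\times\RR^{l-1}$. For every $f$ as in the statement, $f\circ\iota$ is $C^{r-1,1}$ and vanishes on $\iota^{-1}(A)$. Apply the induction hypothesis to $\iota^{-1}(A)$ and $r$, and compose the resulting boxes with $\iota$. Countably many maps $\iota$ cover $A\setminus A'$.
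\end{proof}

\begin{lem}\label{lem:null}
Let $k\ge2$, $E\subset\RR$, and let $b:E\to\RR^k$ be bounded. If $|t-t'|\le C\norm{b(t)-b(t')}^k$ for all $t,t'\in E$, then $|E|=0$.
\end{lem}

\begin{proof}
The inverse of $b$ extends to a function $\phi$ on the compact set $Z=\overline{b(E)}$, with $|\phi(v)-\phi(v')|\le C\norm{v-v'}^k$. Thus $|\phi(Z\cap Q)|\le C_1|Q|$ for every cube $Q$, and $\phi$ maps null sets to null sets.

Fix an integer $N\ge2$. Call a dyadic cube $Q$ of side $\ell\le1$ \emph{full} if $|Q\setminus Z|<N^{-k}|Q|$. Each of the $N^k$ subcubes of side $\ell/N$ of a full cube meets $Z$. So any two points of $Z\cap Q$ are joined by a chain in $Z$ of at most $kN$ steps, each of length at most $2\sqrt k\,\ell/N$. Hence $|\phi(Z\cap Q)|\le C_2N^{1-k}|Q|$, with $C_2$ independent of $N$. The maximal full cubes are disjoint, have total volume at most $2|Z|$, and cover almost all of $Z$ by the density theorem. Therefore $|E|\le2C_2N^{1-k}|Z|$. Let $N\to\infty$.
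\end{proof}

\begin{lem}\label{lem:sard}
Let $k\geq 1$, and let $\Psi$ be a $C^1$ map from an open subset of $\RR^d$ to $\RR^m$. If $k\ge2$, assume that $\Psi$ is $C^{k-1,1}$. Let $\gamma$ be a map from an open interval to $\RR^m$. Let $E$ be the set of $t$ at which $\gamma$ is differentiable and for which some $\zeta$ satisfies
\[
\Psi(\zeta)=\gamma(t),\qquad\dim\Ker\D\Psi(\zeta)\le k,\qquad\gamma'(t)\notin\Img\D\Psi(\zeta).
\]
Then $|E|=0$.
\end{lem}

\begin{proof}
Choose such a point $\zeta(t)$ for each $t\in E$. We shall repeatedly split $E$ into countably many parts and keep one of them. Since we use outer measure, no measurability is needed.

We may assume that $\D\Psi(\zeta(t))$ has a constant rank $\nu$. Put $l=d-\nu\le k$. Near a point of rank $\nu$, some $\nu$ components of $\Psi$ and some $l$ coordinates form a chart of the same class as $\Psi$. Countably many such charts suffice. So we may assume that $\Psi(s,z)=(s,\psi(s,z))$ on an open set $U\subset\RR^\nu\times\RR^l$, and we write $\gamma=(\gamma_1,\gamma_2)$ accordingly. Then $\zeta(t)$ belongs to $A=\{\partial_z\psi=0\}$, and the last condition in the statement becomes
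\begin{equation}\label{eq:bad}
\gamma_2'(t)\ne\partial_s\psi(\zeta(t))\,\gamma_1'(t).
\end{equation}

If $k\ge2$, apply Lemma~\ref{lem:morse} to $A$ with $r=k-1$. If $k=1$, cover $A$ by inclusions of compact boxes. After a further splitting, there is a single index $i$ such that $\zeta(t)=\pi_i(\gamma_1(t),b(t))$ with $(\gamma_1(t),b(t))\in A_i$ for all $t\in E$. Put $\omega=\psi\circ\pi_i$. The entries of $\partial_z\psi$ vanish on $A$, so integration of $\partial_b\omega$ along a segment gives
\begin{equation}\label{eq:flat}
\norm{\omega(s,b')-\omega(s,b)}\le C\norm{b'-b}^k\qquad\text{for }(s,b)\in A_i,\ (s,b')\in Q_i .
\end{equation}
When $k=1$, uniform continuity of $\partial_z\psi$ on $Q_i$ lets us replace $C$ by $\epsilon(\norm{b'-b})$, where $\epsilon$ is nondecreasing and tends to $0$ at $0$.

On $A_i$ we have $\partial_s\omega=\partial_s\psi\circ\pi_i$. By \eqref{eq:bad}, for each $t\in E$ the function $t'\mapsto\gamma_2(t')-\omega(\gamma_1(t'),b(t))$ vanishes at $t$ with a nonzero derivative. Hence, for some integer $j$, its norm is at least $|t'-t|/j$ whenever $|t'-t|\le1/j$. Split $E$ once more, so that $j$ is constant and $E$ has diameter at most $1/j$. For $t,t'\in E$ we get
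\[
|t'-t|/j\le\norm{\omega(\gamma_1(t'),b(t'))-\omega(\gamma_1(t'),b(t))}\le C\norm{b(t')-b(t)}^k,
\]
by \eqref{eq:flat} at the point $(\gamma_1(t'),b(t'))\in A_i$.

For $k\ge2$, Lemma~\ref{lem:null} concludes the proof. For $k=1$, the values of $b$ lie in an interval of some length $\ell$. Cutting it into $N$ equal parts gives $|E|\le j\ell\,\epsilon(\ell/N)$, which tends to $0$.
\end{proof}

We can now show that the linearized optimality system is solvable, although the solutions themselves need not be differentiable.

\begin{lem}\label{lem:lin}
Let $t\mapsto(\mu(t),\rho(t))\in\RR^n\times\RR^n$ be a locally Lipschitz curve. The following holds for almost every $t$. Whenever $\beta\in\Mm$ satisfies
\begin{equation}\label{eq:pair}
X\beta=\mu(t),\qquad u=X\T\rho(t)\in\partial J(\beta),
\end{equation}
and $(\beta,u)$ is admissible, there is $w\in T$ with
\begin{equation}\label{eq:lin}
X_Tw=\mu'(t),\qquad Hw=X_T\T\rho'(t).
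\end{equation}
\end{lem}

\begin{proof}
\emph{Cases (a) and (b).} Cover $\Mm$ by countably many local parameterizations $\varphi$ of the same class as $\Mm$. For each of them put
\[
\Psi(a,\rho)=\big(G(a,\rho),X\varphi(a),\rho\big),\qquad\gamma(t)=\big(0,\mu(t),\rho(t)\big).
\]
The map $\Psi$ is $C^1$, and it is $C^{k-1,1}$ in case (b). Let $\beta=\varphi(a)$ satisfy \eqref{eq:pair}, and put $\zeta=(a,\rho(t))$. By Lemma~\ref{lem:chart}, we have $\Psi(\zeta)=\gamma(t)$ and $\dim\Ker\D\Psi(\zeta)=\kappa$, and \eqref{eq:lin} is solvable if and only if $\gamma'(t)\in\Img\D\Psi(\zeta)$. Apply Lemma~\ref{lem:sard}.

\emph{Case (d).} Writing $\Mm$ locally as a graph over a box, we may take $\varphi$, and hence $\Psi$, definable. Let $d\ge2$ bound the dimension of the domain of $\Psi$. Partition this domain into $C^d$ cells on which $\Psi$ is $C^d$. Apply Lemma~\ref{lem:sard}, with $k=d$, to the restriction of $\Psi$ to each cell. The image of the differential of a restriction is contained in $\Img\D\Psi$, so the conclusion follows as before.

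\emph{Case (c).} Let $f=J|_\Mm$, with derivatives taken in the fixed space $T$. Then \eqref{eq:pair} gives $\nabla f(\beta)=X_T\T\rho(t)$, and $H=\nabla^2f(\beta)$. Suppose that $\mu$ and $\rho$ are differentiable at $t$, and that $(t_i,\beta_i)\to(t,\beta)$ with $t_i\ne t$, where all these pairs satisfy \eqref{eq:pair}. We claim that \eqref{eq:lin} is then solvable at $(t,\beta)$. The claim implies that $t$ is locally constant on the set of pairs at which the derivatives exist and \eqref{eq:lin} is not solvable. By the Lindel\"of property, these pairs involve only countably many $t$, which proves the lemma.

To prove the claim, work in a ball around $\beta$ on which $\nabla^2f$ is $L$-Lipschitz. Let $K=\Ker X_T\cap\Ker H$, and write $\beta_i-\beta=d+c$ with $d=d_i\in K$ and $c=c_i\in T\cap K^\perp$. Put
\[
g=\nabla f(\beta+d)-\nabla f(\beta),\qquad a=\dotp gd,\qquad m_\tau=\nabla^2f(\beta+\tau d)\,d\quad(0\le\tau\le1),
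\]
so that $g=\int_0^1m_\tau\,d\tau$. We show that $\norm g\le6L\norm d\norm c$, and we may assume $d\ne0$. By convexity, the function
\[
\Gamma_\tau(v)=\dotp{\nabla f(\beta+v+\tau d)-\nabla f(\beta+v)}d
\]
is nonnegative, and $\Gamma_\tau(0)\le a$. Its gradient is $2L\norm d$-Lipschitz. Since $Hd=0$, we have $\nabla\Gamma_\tau(0)=m_\tau$ and $\norm{m_\tau}\le L\norm d^2$. Evaluate $\Gamma_\tau$ at $v=-m_\tau/(2L\norm d)$, a vector of norm at most $\norm d/2$. This gives $0\le a-\norm{m_\tau}^2/(4L\norm d)$. Hence $\norm{m_\tau}$ and $\norm g$ are at most $2\sqrt{L\norm d\,a}$.

Since $Xd=0$, the vector $\nabla f(\beta_i)-\nabla f(\beta)\in\Img X_T\T$ is orthogonal to $d$. Therefore
\[
a=-\dotp{\nabla f(\beta+d+c)-\nabla f(\beta+d)}d\le\norm{m_1}\norm c+\tfrac L2\norm d\norm c^2 .
\]
With the bound on $m_1$, this yields $\sqrt a\le3\sqrt{L\norm d}\,\norm c$, and so $\norm g\le6L\norm d\norm c$. It follows that
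\[
\mu(t_i)-\mu(t)=X_Tc_i,\qquad X_T\T(\rho(t_i)-\rho(t))=Hc_i+o(\norm{c_i}).
\]
The map $(X_T,H)$ is injective on $T\cap K^\perp$, so $c_i/(t_i-t)$ is bounded. Any of its cluster points solves \eqref{eq:lin}.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:loss} and of Theorem~\ref{thm:jac}, statement 2.}
Fix a vector $h$ of the canonical basis of $\RR^q$. Consider the pairs $(\theta,\beta)$ such that $\hmu$ is differentiable at $\theta$, $\beta\in\Mm$ is an admissible minimizer, and the two sides of \eqref{eq:loss} differ on $h$. They form a Borel set. Its projection on $\Theta$ is analytic, hence Lebesgue measurable. By the theorems of Rademacher and Fubini, it is enough to show that this projection meets every line of direction $h$ in a null set.

Along such a line, apply Lemma~\ref{lem:lin} to $\mu=\hmu(\theta)$ and $\rho=-\nabla_\mu F(\mu,\theta)$. Since $\rho'=-F_{\mu\mu}\mu'-F_{\mu\theta}h$, the system \eqref{eq:lin} gives
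\[
(X_T\T F_{\mu\mu}X_T+H)w=-X_T\T F_{\mu\theta}h,\qquad\mu'=X_Tw .
\]
Lemma~\ref{lem:chart} now gives \eqref{eq:loss} in the direction $h$, almost everywhere on the line. For the squared loss, $F_{\mu\mu}=-F_{\mu\theta}=\Id/\lambda$, and \eqref{eq:loss} reads $\D\hmu(y)=\Delta(\beta,y)$. \qed

\paragraph{Proof of Theorem~\ref{thm:jac}, statement 1.}
The optimal value $V(y)$ of \eqref{eq:P} is a finite convex function. It lies below $\frac12\norm{\cdot-X\beta}^2+\lambda J(\beta)$, with equality at $y$. Hence $V$ is differentiable, with $\nabla V(y)=y-\hmu(y)$. So $\D\hmu(y)=\Id-\nabla^2V(y)$ is symmetric and at most $\Id$. For $h\in\RR^n$ and a curve $c$ as in \eqref{eq:H},
\begin{align*}
V(y+th)&\le\tfrac12\norm{y+th-Xc(t)}^2+\lambda J(c(t))\\
&=V(y)+t\dotp{\nabla V(y)}h+\tfrac{t^2}2\big(\norm{h-X_Tw}^2+\lambda\dotp w{Hw}\big)+o(t^2).
\end{align*}
For $w=(X_T\T X_T+\lambda H)^+X_T\T h$, the term in parentheses equals $\norm h^2-\dotp h{\Delta h}$. Thus $\nabla^2V(y)\preceq\Id-\Delta$. Finally, $\Delta\succeq0$ by its definition. \qed

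\subsection{Proof of Theorem~\ref{thm:dof}}

The family of strata is countable, so Theorem~\ref{thm:jac} gives $\hdf=\tr\D\hmu(y)$ almost everywhere. In particular $\hdf$ is Lebesgue measurable, whatever the selection. Since $\hmu$ is Lipschitz, \eqref{eq:stein} applies and gives $\EE\,\hdf=df$. Expanding the square, we get $\EE\norm{y-\hmu}^2=n\sigma^2-2\sigma^2df+\EE\norm{\hmu-\mu_0}^2$, which is the claim on the SURE. If $J$ is definable, a $C^2$ cell decomposition of its domain provides finitely many definable strata, and every solution is admissible by (d). \qed

\subsection{Proof of Corollaries~\ref{cor:group} and~\ref{cor:nuc}}

Both penalties are semialgebraic, so it remains to identify the strata and compute $H$. In Corollary~\ref{cor:group}, the vectors with a given set $I$ form an open subset of $T$. The formula follows because the Hessian of the Euclidean norm at $v\ne0$ is the projector onto $v^\perp$ divided by $\norm v$.

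In Corollary~\ref{cor:nuc}, the matrices of rank $r$ near $\beta$ can be written $LSR\T$, where $S$ is their upper left $r\times r$ block and the factors $L,R$ have $\Id$ as upper block. Their nuclear norm is that of the invertible matrix $(L\T L)^{1/2}S(R\T R)^{1/2}$, which is a smooth function of $(L,S,R)$. So the fixed-rank manifolds are strata. Take $S=\Sigma+tA$ and the curve
\[
c(t)=\begin{pmatrix}S&tC\T\\tB&t^2BS^{-1}C\T\end{pmatrix}.
\]
Then $\norm{c(t)}_*=\norm{\Sigma+Z}_*$, where $Z=tA+\frac{t^2}2(\Sigma^{-1}B\T B+C\T C\Sigma^{-1})+O(t^3)$. The norm $\norm{\Sigma+Z}_*$ is the maximum of $\dotp{O}{\Sigma+Z}$ over orthogonal matrices $O$. It is attained at $O=\exp\Omega$, with $\Omega$ skew-symmetric of order $\norm Z$. Up to terms of order $\norm Z^3$, it therefore equals
\[
\tr(\Sigma+Z)+\max_\Omega\sum_{i<j}\Big(\Omega_{ij}(Z_{ij}-Z_{ji})-\tfrac12\Omega_{ij}^2(s_i+s_j)\Big)
=\tr(\Sigma+Z)+\sum_{i<j}\frac{(Z_{ij}-Z_{ji})^2}{2(s_i+s_j)} .
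\]
Subtracting $\dotp u{c(t)}=\tr(\Sigma+tA)+t^2\sum_jB_j\T WC_j/s_j+O(t^3)$ gives \eqref{eq:nuc}. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}, statement 1}

Write $\beta=(x,z_1,z_2)$ and $A_\infty=\diag(2,0,0)$. We construct smooth convex functions $J_j$ whose gradient equals $(x,0,0)$ along steeper and steeper segments, and whose Hessian along these segments tends to $A_\infty$.

\paragraph{Parameters.}
At stage $j\ge1$, let $(z,z')$ stand for $(z_1,z_2)$ if $j$ is odd and for $(z_2,z_1)$ if $j$ is even. A \emph{$j$-segment} is a compact segment along which $dz/dx=2^j$ and $dz'/dx=2^{j-1}$. We attach to it the affine coordinates $(x,\xi,\zeta)$ and the quadratic $Q_j$ given by
\[
\xi=2^{-j}z-x+\text{const},\qquad\zeta=z'-2^{j-1}x+\text{const},\qquad Q_j=\tfrac12(x^2+\xi^2+\eta_j\zeta^2).
\]
The constants are such that $\xi=\zeta=0$ on the segment, and $\eta_j$ is chosen as follows.

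Let $\omega_j$ be a smooth $1$-periodic function with $\omega_j'=2^{j+1}-2^{j-1}$ on $[0,1-2^{-j-2}]$. Let $\chi$ be smooth, compactly supported, and equal to $1$ on $[-1,1]$. Put
\[
\Pi_j(x,\xi,\zeta)=\chi(\xi/R_j)\,\chi(\zeta/R_j)\big(\tfrac12\omega_j(x)^2-\zeta\omega_j(x)\big).
\]
Since $\partial_\zeta^2\Pi_j=O(1/R_j)$, we can fix $R_j>\sup|\omega_j|$ such that $|\partial^2_\zeta\Pi_j|\le1/2$. The function $\Pi_j$ and its derivatives are bounded. Now fix $0<\eta_j\le8^{-j}$ so small that the quadratic form $\eta_j\nabla^2\Pi_j$ has norm at most $2^{-j}$ in the original coordinates, and that, in the coordinates $(x,\xi,\zeta)$,
\begin{equation}\label{eq:margin}
\diag(1,1,\eta_j)+\tau\eta_j\nabla^2\Pi_j\succeq\tfrac14\diag(1,1,\eta_j)\qquad(0\le\tau\le1).
\end{equation}
This is possible because, after multiplication on both sides by $\diag(1,1,\eta_j^{-1/2})$, all entries of $\eta_j\nabla^2\Pi_j$ are $O(\sqrt{\eta_j})$ except the last diagonal one, which is $\partial_\zeta^2\Pi_j$. In the original coordinates, $\nabla^2Q_j=A_\infty+O(2^{-j})$. Here and below, the constants in $O(2^{-j})$ are absolute.

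\paragraph{Induction.}
At stage $j$ we have a smooth function $J_j$ with positive definite Hessian, and finitely many $j$-segments. Their projections on the $x$-axis are disjoint, with union $K_j\subset[0,1]$, and $|K_j|\ge\frac12+2^{-j}$. The segments have bounded open neighborhoods with disjoint closures, and on each of them $J_j$ equals the attached quadratic $Q_j$. Let $O_j$ be the union of these neighborhoods. We start from a single segment over $[0,1]$ and $J_1=Q_1$. We pass to stage $j+1$ by two modifications near each segment.

\emph{First, we make the segment steeper.} Let $\chi_1(x)\in[0,1]$ be a smooth function that is supported inside the projection of the segment and equals $1$ on an interval filling nearly all of it. For small $h>0$, add to $J_j$ the function
\[
\eta_j\,\chi_1(x)\,h^2\,\Pi_j(x/h,\xi/h,\zeta/h).
\]
Its Hessian is $\eta_j\chi_1\nabla^2\Pi_j+O(h)$. For $h$ small enough, its support lies in the neighborhood of the segment. On this support the new Hessian is positive definite, by \eqref{eq:margin}, and equals $A_\infty+O(2^{-j})$. Where $\chi_1=1$ and $|\xi|,|\zeta|<R_jh$, the new function is
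\[
\tfrac12\big(x^2+\xi^2+\eta_j(\zeta-h\omega_j(x/h))^2\big).
\]
Consider the intervals $h\,[m,m+1-2^{-j-2}]$, $m\in\mathbb Z$, on which $\chi_1=1$. Over each of them, the curve $\xi=0$, $\zeta=h\omega_j(x/h)$ has slopes $dz'/dx=2^{j+1}$ and $dz/dx=2^j$, so it is a $(j+1)$-segment. Near the relative interior of this segment, the new function is a quadratic $Q'$ with positive definite Hessian $A_\infty+O(2^{-j})$.

\emph{Second, we replace $Q'$ by the quadratic $Q_{j+1}$ attached to the new segment.} Let $r$ be the distance to the line that carries it. Both $Q'$ and $Q_{j+1}$ are $x^2/2$ plus squares of affine functions vanishing on this line. So $Q_{j+1}-Q'$ is $O(r^2)$, and its gradient is $O(r)$. Take a cutoff $\chi_2(x)$ for the new segment, chosen like $\chi_1$. For $\delta>0$, take a smooth $\chi_3(r)\in[0,1]$ that equals $1$ near $0$, vanishes for $r\ge\delta$, and satisfies $r|\chi_3'|+r^2|\chi_3''|\le\delta$. A slowly varying function of $\log r$ has these properties. Add $\chi_2\chi_3\,(Q_{j+1}-Q')$. For small $\delta$, its support lies in $O_j$, within the region where the function equals $Q'$. On this support the Hessian becomes
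\[
(1-\chi_2\chi_3)\nabla^2Q'+\chi_2\chi_3\nabla^2Q_{j+1}+O(\delta).
\]
For $\delta$ small enough, this is positive definite and equals $A_\infty+O(2^{-j})$.

Call the resulting function $J_{j+1}$. Shorten each new segment so that $\chi_2=1$ near its projection. Then $J_{j+1}=Q_{j+1}$ near it. If the cutoffs equal $1$ on large enough intervals and $h$ is small, then $K_{j+1}\subset K_j$ and $|K_j\setminus K_{j+1}|\le2^{-j-1}$. For small $h$ we can also take $O_{j+1}\subset O_j$, with the new neighborhoods of diameter at most $1/j$. This completes the induction.

\paragraph{The limit.}
The difference $J_{j+1}-J_j$ is supported in $O_j\subset O_1$, and its Hessian is $O(2^{-j})$. Hence $J_j$ converges in $C^2$ to a convex function $J$. It is coercive, because it equals $Q_1$ outside $O_1$. Outside $\overline{O_j}$ we have $J=J_j$, so $\nabla^2J$ is positive definite outside $\bigcap_j\overline{O_j}$. This set contains no segment, so $J$ is strictly convex.

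The set $K=\bigcap_jK_j$ has measure at least $1/2$. For $x\in K$, let $\beta_j$ be the point above $x$ on a segment of stage $j$. Then $\nabla J_j(\beta_j)=(x,0,0)$ and $\nabla^2J_j(\beta_j)\to A_\infty$. A cluster point $\beta$ of this sequence satisfies
\[
X\beta=x,\qquad\nabla J(\beta)=(x,0,0),\qquad\nabla^2J(\beta)=A_\infty .
\]
So $\beta$ is the solution for $y=2x$, and $\Delta(\beta,y)=1/3$. On the other hand $\hmu(y)=y/2$ on $2K$, so $\hmu'=1/2$ almost everywhere on $2K$. By the first statement of Theorem~\ref{thm:jac},
\[
df-\EE\,\hdf\ge\tfrac16\,\mathbb P(y\in2K)>0 . \tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:sharp}, statement 2}

Write the points of $\RR\times\RR^{k+1}$ as $a=(x_a,z_a)$, and let $\Mm=\{a:\norm{z_a}=1\}$. Put $s=k-1+\alpha$, so that $1<s<k$.

\paragraph{A Whitney set in $\Mm$.}
Let $q=2^{-k/s}<1/2$, and let $v$ be a bijection from $\{0,\dots,2^k-1\}$ to $\{0,1\}^k$. For a sequence $d=(d_j)_{j\ge1}$ of digits in base $2^k$, put
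\[
x(d)=\sum_jd_j2^{-kj},\qquad c(d)=\sum_jq^jv(d_j),\qquad z(d)=\frac{(c(d),1)}{\norm{(c(d),1)}} .
\]
If $d$ and $d'$ first differ at index $j$, then $|x(d)-x(d')|\le2^kq^{sj}$ and $\norm{c(d)-c(d')}\ge q^j(1-2q)/(1-q)$. The map $c\mapsto z$ is bi-Lipschitz on bounded sets, so $|x(d)-x(d')|\le C\norm{z(d)-z(d')}^s$.

Let $E\subset\Mm$ be the closed set of all points $(m+x(d),z(d))$ with $m\in\mathbb Z$. Two points $a,b\in E$ with different integers $m$ satisfy $|x_a-x_b|\ge1-C\norm{z_a-z_b}^s$, so their distance is bounded below. Since $s>1$, after enlarging $C$ we have
\begin{equation}\label{eq:snow}
|x_a-x_b|\le C\norm{a-b}^s\qquad\text{for all }a,b\in E .
\end{equation}
Every real number equals $x_a$ for some $a\in E$, and $a$ is unique unless the number is a dyadic rational.

\paragraph{A nonnegative function vanishing on $E$.}
We use Whitney's extension theorem in the following form \citep[Chapter~VI, Theorem~4]{Stein70}. Let $(P_a)_{a\in E}$ be polynomials of degree at most $k$. Suppose that, for all multi-indices $|j|\le k$, the numbers $\partial^jP_a(a)$ are bounded and $|\partial^j(P_a-P_b)(a)|\le C\norm{a-b}^{k+\alpha-|j|}$. Then there is a $C^{k,\alpha}$ function, with bounded derivatives up to order $k$, whose Taylor polynomial at each $a\in E$ is $P_a$. Outside $E$ it is a locally finite sum of polynomials $P_a$ multiplied by nonnegative cutoffs.

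Take $P_a=(x-x_a)^2$. The only differences to check are $(x_a-x_b)^2$ at order $0$ and $2|x_a-x_b|$ at order $1$. By \eqref{eq:snow}, they are $O(\norm{a-b}^{s+1})$ and $O(\norm{a-b}^s)$, as required. The extension is nonnegative. Add to it a nonnegative $C^\infty$ function with bounded derivatives that is positive outside $E$ and vanishes to infinite order on $E$. We obtain $e\in C^{k,\alpha}(\RR^{k+2})$, with bounded Hessian, such that
\[
e>0\ \text{ outside }E,\qquad e=0,\quad\nabla e=0,\quad\nabla^2e=2X\T X\ \text{ on }E .
\]
Fix $\epsilon>0$ with $\epsilon\norm{\nabla^2e}\le1/2$ everywhere, and put $f=x^2/2+\epsilon e$. Let $J$ be the supremum of all affine functions that lie below $f$ on $\Mm$.

\paragraph{$J$ is partly smooth relative to $\Mm$.}
Let $\nu(a)=(0,z_a)$ be the unit normal to $\Mm$. For $a,b\in\Mm$ and $t\in\RR$, put
\[
R_t(a,b)=f(b)-f(a)-\dotp{\nabla f(a)+t\nu(a)}{b-a}.
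\]
Since $\dotp{\nu(a)}{b-a}=-\frac12\norm{z_b-z_a}^2$, the choice of $\epsilon$ gives
\begin{equation}\label{eq:growth}
R_t(a,b)\ge\tfrac14\norm{b-a}^2\qquad\text{for }t\ge1 .
\end{equation}
Hence $J=f$ on $\Mm$, and $\Mm$ is a stratum of class $C^{k,\alpha}$. A vector $u$ belongs to $\partial J(a)$ if and only if $a$ minimizes $f-\dotp u\cdot$ on $\Mm$. Therefore
\[
\partial J(a)=\{\nabla f(a)+t\nu(a):t\ge\tau(a)\},\qquad\tau(a)=\min\{t:R_t(a,\cdot)\ge0\text{ on }\Mm\}\in(-\infty,1].
\]
The affine hull of this set is parallel to the normal line. It remains to show that $\tau$ is continuous. It is lower semicontinuous because its epigraph is closed.

Let $t>\tau(a)$. Since $R_t$ is affine in $t$, interpolation between $\tau(a)$ and a large value in \eqref{eq:growth} gives $R_t(a,b)\ge c\norm{b-a}^2$ on $\Mm$, with $c>0$. So $R_t(a,\cdot)$ is strongly convex on a small coordinate ball of $\Mm$ around $a$. For $a'$ near $a$, the function $R_t(a',\cdot)$ differs from $R_t(a,\cdot)$ by an affine function with small coefficients. It is thus positive outside the ball and convex on it. It has a critical point with value $0$ at $a'$, so it is nonnegative on $\Mm$. Hence $\tau(a')\le t$, and $\tau$ is upper semicontinuous.

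\paragraph{The solutions.}
Given $y$, take $a\in E$ with $x_a=y/2$. Put $u=\nabla f(a)=(x_a,0)$, and note that $u=X\T(y-Xa)$. We have
\[
R_0(a,b)=\tfrac12(x_b-x_a)^2+\epsilon e(b)\ge0 .
\]
So $u\in\partial J(a)$, and $a$ is a solution. Thus $\hmu(y)=y/2$ for all $y$, and $df=1/2$.

Suppose that $y$ is not a dyadic rational. Then $R_0(a,\cdot)$ vanishes only at $a$, and it grows quadratically at infinity on $\Mm$. For each $\delta>0$ there is therefore $c>0$ such that the convex function
\[
b\mapsto f(a)+\dotp u{b-a}+c(\norm{b-a}-\delta)
\]
lies below $f$ on $\Mm$, and hence below $J$ everywhere. Any solution $\beta$ has $u\in\partial J(\beta)$, so $J(\beta)=f(a)+\dotp u{\beta-a}$. This forces $\norm{\beta-a}\le\delta$, and $a$ is the only solution.

Finally, the gradient of $f-\dotp u\cdot$ in $\RR^{k+2}$ vanishes at $a$. So $H$ is the restriction of $\nabla^2f(a)=(1+2\epsilon)X\T X$ to $T=\RR\times z_a^\perp$. It follows that $\kappa=k$ and $\Delta(a,y)=1/(2+2\epsilon)<1/2$. \qed

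\begin{thebibliography}{99}\small

\bibitem[Ancona(1995)]{Ancona} Ancona A (1995) Ombres. Convexit\'e, r\'egularit\'e et sous-harmonicit\'e. Ark Mat 33:1--44

\bibitem[Bates(1993)]{Bates} Bates SM (1993) Toward a precise smoothness hypothesis in Sard's theorem. Proc Amer Math Soc 117:279--283

\bibitem[Bellec(2026)]{Bellec26} Bellec PC (2026) Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference II: General convex penalties. arXiv:2611.21877

\bibitem[Bellec and Zhang(2023)]{BZ} Bellec PC, Zhang CH (2023) Debiasing convex regularized estimators and interval estimation in linear models. Ann Statist 51:391--436

\bibitem[Bolte et~al.(2011)]{BDL} Bolte J, Daniilidis A, Lewis AS (2011) Generic optimality conditions for semialgebraic convex programs. Math Oper Res 36:55--70

\bibitem[Bolte et~al.(2026)]{BPT} Bolte J, Pauwels E, Traor\'e C (2026) The adjoint state method for parametric definable optimization without smoothness or uniqueness. arXiv:2603.26503

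\bibitem[Cand\`es et~al.(2013)]{CST} Cand\`es EJ, Sing-Long CA, Trzasko JD (2013) Unbiased risk estimates for singular value thresholding and spectral estimators. IEEE Trans Signal Process 61:4643--4657

\bibitem[Dossal et~al.(2013)]{Dossal} Dossal C, Kachour M, Fadili J, Peyr\'e G, Chesneau C (2013) The degrees of freedom of the Lasso for general design matrix. Statist Sinica 23:809--828

\bibitem[van den Dries and Miller(1996)]{DM} van den Dries L, Miller C (1996) Geometric categories and o-minimal structures. Duke Math J 84:497--540

\bibitem[Efron(1986)]{Efron} Efron B (1986) How biased is the apparent error rate of a prediction rule? J Amer Statist Assoc 81:461--470

\bibitem[Kato(2009)]{Kato} Kato K (2009) On the degrees of freedom in shrinkage estimation. J Multivariate Anal 100:1338--1352

\bibitem[Kiselman(1986)]{Kiselman} Kiselman CO (1986) How smooth is the shadow of a smooth convex body? J London Math Soc (2) 33:101--109

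\bibitem[Lewis(2002)]{Lewis} Lewis AS (2002) Active sets, nonsmoothness, and sensitivity. SIAM J Optim 13:702--725

\bibitem[Mazumder and Weng(2020)]{MW} Mazumder R, Weng H (2020) Computing the degrees of freedom of rank-regularized estimators and cousins. Electron J Stat 14:1348--1385

\bibitem[Moreira(2001)]{Moreira} Moreira CGTA (2001) Hausdorff measures and the Morse--Sard theorem. Publ Mat 45:149--162

\bibitem[Morse(1939)]{Morse} Morse AP (1939) The behavior of a function on its critical set. Ann of Math 40:62--70

\bibitem[Smulansky et~al.(2026)]{SHN} Smulansky L, Hoheisel T, Nghia TTA (2026) Stability results for regularized least-squares problems via generalized Hessian expressions and monotone generalized equations. arXiv:2606.00526

\bibitem[Stein(1981)]{Stein81} Stein CM (1981) Estimation of the mean of a multivariate normal distribution. Ann Statist 9:1135--1151

\bibitem[Stein(1970)]{Stein70} Stein EM (1970) Singular Integrals and Differentiability Properties of Functions. Princeton University Press

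\bibitem[Tibshirani and Taylor(2012)]{TT} Tibshirani RJ, Taylor J (2012) Degrees of freedom in lasso problems. Ann Statist 40:1198--1232

\bibitem[Vaiter et~al.(2012)]{V12} Vaiter S, Deledalle C, Peyr\'e G, Fadili J, Dossal C (2012) The degrees of freedom of the group Lasso for a general design. arXiv:1212.6478

\bibitem[Vaiter et~al.(2017)]{V17} Vaiter S, Deledalle C, Fadili J, Peyr\'e G, Dossal C (2017) The degrees of freedom of partly smooth regularizers. Ann Inst Statist Math 69:791--832

\bibitem[Whitney(1935)]{Whitney} Whitney H (1935) A function not constant on a connected set of critical points. Duke Math J 1:514--517

\bibitem[Yuan and Lin(2006)]{YL} Yuan M, Lin Y (2006) Model selection and estimation in regression with grouped variables. J R Stat Soc B 68:49--67

\bibitem[Zhou and Li(2014)]{ZL} Zhou H, Li L (2014) Regularized matrix regression. J R Stat Soc B 76:463--483

\bibitem[Zou et~al.(2007)]{ZHT} Zou H, Hastie T, Tibshirani R (2007) On the ``degrees of freedom'' of the lasso. Ann Statist 35:2173--2192

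\end{thebibliography}

\end{document}
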